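\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathrm{Sym}^+(p)}
\newcommand{\so}{\mathfrak{so}(p)}
\newcommand{\dsr}{d_{\mathcal{SR}}}
\newcommand{\dso}{d_{SO}}
\newcommand{\dai}{d_{AI}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
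\newcommand{\slope}{\operatorname{slope}}

\title{The scaling-rotation metric on symmetric positive-definite matrices: geodesics in all dimensions and exact recovery of eigenvalue multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling-rotation distance on $\Sp$, the set of $p\times p$ symmetric positive-definite matrices, measures how much scaling and rotation is needed to deform one matrix into another. It violates the triangle inequality. We determine, for every $p$, the metric $\rho$ that it generates. We express $\rho^2$ as a minimum over permutations, in which each term combines a distance between log-spectra with a distance to a Schubert variety. For $p=3$ there are six terms, all elementary. Every geodesic is a geodesic of a Euclidean building, rotated at constant angular velocity, and has at most $p(p-1)/2$ corners.

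We then show that averaging in this metric recovers eigenvalue multiplicities exactly. For every absolutely continuous distribution with a finite logarithmic moment and a unique Fr\'echet mean, the sample mean is almost surely unique and eventually has precisely the multiplicities of the population mean. Under the usual second-moment and Hessian conditions it is asymptotically normal on every stratum. For a fixed number of observations of a matrix corrupted by small noise, exact recovery is decided by Horn's inequalities.
\end{abstract}

\section{Introduction}

Data in the form of symmetric positive-definite (SPD) matrices are often interpreted through their eigenstructure. In diffusion-tensor imaging (DTI), for example, a $3\times3$ tensor is called spherical, prolate, oblate or tri-axial according to which of its eigenvalues coincide. Noise destroys such coincidences, and ordinary averaging does not restore them.

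In this paper we find the metric on $\Sp$ generated by the scaling-rotation distance, classify its geodesics, and prove that averaging in this metric does restore them. We first give some background, then describe the scaling-rotation framework, and finally summarize the results.

\subsection{Background}

\paragraph{Statistical analysis of SPD matrices}
The most widely used geometries on $\Sp$ are the log-Euclidean \cite{Arsigny}, the affine-invariant \cite{Pennec} and the Procrustes \cite{Dryden} geometries. Each makes $\Sp$ a smooth Riemannian manifold, in which matrices with repeated eigenvalues play no special role. For instance, the Euclidean and log-Euclidean means of a sample from a density almost surely have distinct eigenvalues, whatever the population mean may be. Multiplicities are therefore inferred in a separate step, by testing \cite{SMT,Zhu} or by model selection \cite{SP}.

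\paragraph{Means on stratified spaces}
On a space with singularities, a sample Fr\'echet mean can lie exactly in a lower stratum with probability tending to one. This behavior, called \emph{stickiness}, was analyzed for open books in \cite{Hotz} and for tree spaces in \cite{BLO}. General theories of stickiness \cite{LTH} and of central limit theorems \cite{MMT} have since been developed for spaces with curvature bounded above. In those spaces a mean in a lower stratum need not be sticky, even for a distribution with a density. The space studied here has no upper curvature bound (Section~\ref{sec:p2}), and for distributions with a density its means turn out to be sticky without exception.

\subsection{The scaling-rotation framework and its metric}

Fix $p\ge2$ and a weight $k>0$. We record eigenvalues by their logarithms, so that the space of eigen-decompositions is $M=SO(p)\times\R^p$ and the eigen-composition map is
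\[
F(U,a)=U\diag(e^{a_1},\dots,e^{a_p})U^T .
\]
Let $\dso$ be the bi-invariant distance on $SO(p)$ given by the norm $|A|^2=\frac12\tr(A^TA)$ on $\so$, and let
\[
d_M\big((U,a),(V,b)\big)^2=k\,\dso(U,V)^2+|a-b|^2 .
\]
Images under $F$ of geodesics of $M$ are \emph{smooth scaling-rotation curves} \cite{Sch}. Jung, Schwartzman and Groisser \cite{JSG} defined the \emph{scaling-rotation distance} $\dsr(X,Y)$ as the distance in $M$ between $F^{-1}(X)$ and $F^{-1}(Y)$. The curves realizing it are the \emph{minimal smooth scaling-rotation (MSSR) curves}. Groisser, Jung and Schwartzman \cite{GJS17} computed these objects for $p=2,3$ as groundwork for statistics, and stressed that a population mean may have repeated eigenvalues.

The function $\dsr$ is discontinuous and fails the triangle inequality. Jung, Rooks, Groisser and Schwartzman \cite{JRGS} therefore introduced a proxy for the mean, defined on $M$, and proved consistency and a central limit theorem for it. A more direct remedy is to replace $\dsr$ by
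\begin{equation}\label{defrho}
\rho(X,Y)=\inf\Big\{\sum_{i=1}^m\dsr(X_{i-1},X_i)\ :\ m\ge1,\ X_0=X,\ X_m=Y\Big\}.
\end{equation}
This is the largest pseudometric for which $F$ does not increase distances. The fact that $\dsr$ generates a true metric was announced in the introduction of \cite{GJS21}, with a reference to a separate manuscript that we have not seen. We claim no priority for that fact. We know of no earlier formula for $\rho$, description of its geodesics, or study of its means. The difficulty in \eqref{defrho} is that a chain may visit the lower strata any number of times, and at each visit may rotate a multiple eigenspace at no cost.

\subsection{Overview of main results}

Section~\ref{sec:tits} collects classical facts about flags and about the \emph{Tits metric} $\tau$, which makes $\Sp$ a Euclidean building. Our starting observation is that $\tau$ accounts exactly for the free rotations.

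In Section~\ref{sec:metric} we prove that if $X=F(U,a)$ and $Y=F(V,b)$, with $a$ and $b$ in nonincreasing order, then
\[
\rho(X,Y)^2=\min_{w\in S_p}\big\{|a-w\cdot b|^2+k\,\dso(U^TV,\Omega_w)^2\big\},
\]
where $\Omega_w$ is a Schubert variety lifted to $SO(p)$ (Theorem~\ref{thm:formula}). The formula is the same on all strata. Theorem~\ref{thm:geod} gives all geodesics, and Theorem~\ref{thm:ae} shows that they are almost always unique. Section~\ref{sec:low} makes everything explicit for $p=2$ and $p=3$.

Section~\ref{sec:means} treats Fr\'echet means. Sample means are almost surely unique for every sample size (Theorem~\ref{thm:unique}). Our main statistical result, Theorem~\ref{thm:stable}, says that the eigenvalue multiplicities of the mean of an absolutely continuous distribution survive every sufficiently small perturbation of the distribution. No nondegeneracy condition is needed. Exact recovery from samples, an exponential error bound, and a central limit theorem on every stratum follow (Theorem~\ref{thm:sample}).

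Section~\ref{sec:noise} concerns a matrix $\mu$ observed with small noise. For any absolutely continuous integrable noise, centered or not, the mean has exactly the multiplicities of $\mu$ once the noise level is low enough (Theorem~\ref{thm:noise}). For a fixed sample size, Horn's inequalities give a necessary and sufficient condition for this (Theorem~\ref{thm:horn}). For a prolate tensor with isotropic Gaussian noise, six observations give a limiting success probability above $99\%$.

Table~\ref{tab:notation} lists the main symbols.

\begin{table}[t]
\centering
\caption{Principal notation.}\label{tab:notation}
\begin{tabular}{ll}
Symbol & Meaning\\ \hline
$\C$ & the cone of nonincreasing vectors in $\R^p$\\
$\lambda(X)\in\C$ & the ordered log-eigenvalues of $X$\\
$\J(X)$, $\Str_\J$ & the multiplicity pattern of $X$; the matrices with pattern $\J$\\
$w(U,V)$ & the relative position of the flags of $U$ and $V$\\
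$\Omega_w$, $\delta_w$ & a Schubert variety in $SO(p)$; the distance to it\\
$\tau$, $\rho$ & the Tits metric; the scaling-rotation metric\\
$\Pone$ & the probability measures under which $\|\log Y\|$ is integrable\\
$\Psi_P$ & the Fr\'echet function of $P\in\Pone$
\end{tabular}
\end{table}

\section{Eigenflags and the Tits metric on $\Sp$}\label{sec:tits}

The material in this section is classical; see \cite[Chapters II.9--II.10]{BH} and \cite{Cornut}. We include short proofs in the form that we need.

\subsection{Ordered eigen-decompositions and multiplicity patterns}

\begin{notation}
1. For $R\in SO(p)$ we write $R\cdot X=RXR^T$. For $w\in S_p$ and $b\in\R^p$ we write $(w\cdot b)_i=b_{w^{-1}(i)}$. The Frobenius norm of a symmetric matrix is $\|\cdot\|$.

2. Let $\C=\{a\in\R^p:a_1\ge\dots\ge a_p\}$. An eigen-decomposition $(U,a)$ of $X$ is \emph{ordered} if $a\in\C$, and then we write $a=\lambda(X)$.

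3. The \emph{pattern} $\J(X)$ is the partition of $\{1,\dots,p\}$ into the maximal intervals, or \emph{blocks}, on which $\lambda(X)$ is constant. The set of matrices with pattern $\J$ is $\Str_\J$.
\end{notation}

There are $2^{p-1}$ patterns. The sets $\Str_\J$ are smooth submanifolds, and are the connected components of the strata of \cite{GJS17}. For $p=3$ they consist of the spherical, prolate, oblate and tri-axial tensors.

``Almost every'' and ``absolutely continuous'' refer to Lebesgue measure on symmetric matrices. The map $F$ restricts to a smooth finite covering from $SO(p)\times\operatorname{int}\C$ onto the matrices with distinct eigenvalues, a set of full measure. Convergence of matrices is meant in the usual sense. If $X_\nu\to X$, then any ordered eigen-decompositions of the $X_\nu$ have a subsequence converging to an ordered eigen-decomposition of $X$.

\subsection{Relative position of two flags}

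The \emph{flag} of $U\in SO(p)$ consists of the subspaces $E_i(U)$ spanned by its first $i$ columns. By the Bruhat decomposition, for any $U,V$ there are $w\in S_p$ and a basis $f=(f_1,\dots,f_p)$ of $\R^p$ such that
\begin{equation}\label{adapted}
E_i(U)=\spn(f_1,\dots,f_i),\qquad E_j(V)=\spn(f_{w(1)},\dots,f_{w(j)})
\end{equation}
for all $i,j$. We call $f$ an \emph{adapted basis} and $w=w(U,V)$ the \emph{relative position}. The permutation is unique and depends only on $U^TV$, because
\[
\dim\big(E_i(U)\cap E_j(V)\big)=r_{ij}(w):=\#\{l\le j:w(l)\le i\}.
\]
For almost every $V$ the flags are in \emph{general position}: $w(U,V)$ is the reversal $i\mapsto p+1-i$, which has the smallest $r_{ij}$.

\begin{defn}
For $w\in S_p$ let
\[
\Omega_w=\{Q\in SO(p):\dim(E_i(I)\cap E_j(Q))\ge r_{ij}(w)\ \text{for all }i,j\},
\]
and let $\delta_w(Q)=\dso(Q,\Omega_w)$.
\end{defn}

The dimension in this definition is $j$ minus the rank of the lower-left $(p-i)\times j$ submatrix of $Q$. It is therefore upper semicontinuous, and $\Omega_w$ is compact. The set $\Omega_w$ is the preimage of a real Schubert variety in the flag manifold. (Distances to Schubert varieties in Grassmannians were used for a different purpose in \cite{YL}.)

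With the convention $a_{p+1}=b_{p+1}=0$, summation by parts gives
\begin{equation}\label{parts}
\ip{a}{w\cdot b}=\sum_{i,j=1}^p(a_i-a_{i+1})(b_j-b_{j+1})\,r_{ij}(w)\qquad(a,b\in\R^p).
\end{equation}

\begin{lemma}\label{lem:mono}
If $a,b\in\C$ and $U^TV\in\Omega_w$, then $\ip{a}{w\cdot b}\le\ip{a}{w(U,V)\cdot b}$.
\end{lemma}

\begin{proof}
In \eqref{parts}, the terms with $i,j<p$ have nonnegative coefficients. The remaining terms do not depend on $w$.
\end{proof}

\subsection{The Tits metric}

\begin{defn}
For ordered eigen-decompositions $X=F(U,a)$ and $Y=F(V,b)$, let
\[
\tau(X,Y)=|a-w(U,V)\cdot b|.
\]
\end{defn}

This is independent of the choices by \eqref{parts}, since $X$ determines $E_i(U)$ whenever $a_i>a_{i+1}$ or $i=p$, and similarly for $Y$.

Given a basis $f$ and $x\in\R^p$, choose $\pi\in S_p$ with $x_{\pi(1)}\ge\dots\ge x_{\pi(p)}$. Orthonormalize $f_{\pi(1)},\dots,f_{\pi(p)}$, changing one sign if necessary, to obtain $W\in SO(p)$. Put
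\[
\Phi_f(x)=F\big(W,(x_{\pi(1)},\dots,x_{\pi(p)})\big).
\]
For each $s$, the eigenvectors of $\Phi_f(x)$ with log-eigenvalue at least $s$ span $\spn\{f_i:x_i\ge s\}$. Hence $\Phi_f(x)$ does not depend on $\pi$. A reordering of $f$ is adapted to the flags of $\Phi_f(x)$ and $\Phi_f(y)$, so
\begin{equation}\label{flat}
\tau(\Phi_f(x),\Phi_f(y))=|x-y|.
\end{equation}
In particular $\tau(F(U,x),F(U,y))=|x-y|$ for all $x,y\in\R^p$, ordered or not. If $f$ and $w$ are as in \eqref{adapted}, then $X=\Phi_f(a)$ and $Y=\Phi_f(w\cdot b)$. We join these points by
\begin{equation}\label{cgeod}
c(t)=\Phi_f\big((1-t)a+t\,w\cdot b\big),\qquad 0\le t\le1 .
\end{equation}

\begin{prop}\label{prop:tits}
The function $\tau$ is an $SO(p)$-invariant metric, and is lower semicontinuous on $\Sp\times\Sp$ in the usual topology. For every $Z\in\Sp$,
\begin{equation}\label{CN}
\tau(Z,c(t))^2\le(1-t)\,\tau(Z,X)^2+t\,\tau(Z,Y)^2-t(1-t)\,\tau(X,Y)^2 .
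\end{equation}
Consequently $c$ is the only $\tau$-geodesic from $X$ to $Y$, and a function $\sum_{i=1}^n\tau(\cdot,Y_i)^2$ has at most one minimizer.
\end{prop}

\begin{proof}
Invariance is clear. If $\tau(X,Y)=0$, then $X=\Phi_f(a)=Y$. Lower semicontinuity follows from \eqref{parts} and the upper semicontinuity of dimensions of intersections.

Let $\dai(X,Y)=\|\log(X^{-1/2}YX^{-1/2})\|$ be the affine-invariant distance. We claim that
\begin{equation}\label{limit}
\tau(X,Y)=\lim_{s\to\infty}\dai(X^s,Y^s)/s .
\end{equation}
By \eqref{adapted}, $U^TV=B_1P_wB_2$, where $B_1,B_2$ are invertible upper-triangular matrices and $P_we_j=e_{w(j)}$. Put $D_a=\diag(e^{sa_i/2})$. Then $X^{-s/2}Y^{s/2}$ has the same singular values as
\[
(D_a^{-1}B_1D_a)\,(D_a^{-1}P_wD_b)\,(D_b^{-1}B_2D_b).
\]
Since $a,b\in\C$, the outer factors and their inverses stay bounded as $s\to\infty$. The middle factor has log-singular values $s(w\cdot b-a)_i/2$. This proves \eqref{limit}, and with it symmetry and the triangle inequality.

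The metric $d=\dai$ is CAT(0), so it satisfies the analogue of \eqref{CN} along its own geodesics. Applying that inequality along a geodesic from $Z$ to $Z'$ and then along one from $X$ to $Y$ gives, for $r,t\in[0,1]$,
\begin{align*}
t(1-t)d(X,Y)^2+r(1-r)d(Z,Z')^2\le{}&(1-r)\{(1-t)d(Z,X)^2+t\,d(Z,Y)^2\}\\
&+r\{(1-t)d(Z',X)^2+t\,d(Z',Y)^2\}.
\end{align*}
By \eqref{limit} this also holds for $d=\tau$. Take $Z'=c(t)$, so that the last brace equals $t(1-t)\tau(X,Y)^2$ by \eqref{flat}. Subtract the last term, divide by $1-r$, and let $r\to1$ to obtain \eqref{CN}.

If $Z$ is the point at time $t$ on any geodesic from $X$ to $Y$, the right side of \eqref{CN} vanishes, so $Z=c(t)$. Uniqueness of minimizers follows from \eqref{CN} with $t=\frac12$.
\end{proof}

\section{The scaling-rotation metric and its geodesics}\label{sec:metric}

\subsection{A formula for the metric}

\begin{thm}\label{thm:formula}
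The function $\rho$ is an $SO(p)$-invariant metric on $\Sp$. For any ordered eigen-decompositions $X=F(U,a)$ and $Y=F(V,b)$,
\begin{align}
\rho(X,Y)^2&=\min_{R\in SO(p)}\big\{k\,\dso(I,R)^2+\tau(R\cdot X,Y)^2\big\}\label{formA}\\
&=\min_{w\in S_p}\big\{|a-w\cdot b|^2+k\,\delta_w(U^TV)^2\big\}.\label{formB}
\end{align}
\end{thm}

\begin{proof}
Let $\tilde\rho(X,Y)^2$ be the right side of \eqref{formA}. The minimum is attained, by lower semicontinuity. Thus $\tilde\rho$ vanishes only on the diagonal, and it is clearly symmetric and invariant. Since
\begin{align*}
\dso(I,R_2R_1)&\le\dso(I,R_1)+\dso(I,R_2),\\
\tau(R_2R_1\cdot X,Z)&\le\tau(R_1\cdot X,Y)+\tau(R_2\cdot Y,Z),
\end{align*}
Minkowski's inequality shows that $\tilde\rho$ is a metric.

Let $(U',x)$ and $(V',y)$ be arbitrary eigen-decompositions of $X$ and $Y$. The rotation $R=V'U'^T$ takes $X$ to $F(V',x)$, which is at $\tau$-distance $|x-y|$ from $Y$. Hence $\tilde\rho\le\dsr$, and the triangle inequality gives $\tilde\rho\le\rho$.

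Conversely, let $R$ attain the minimum, and write $R=e^A$ with $|A|=\dso(I,R)$. Let $c(t)=\Phi_f(x(t))$ be the $\tau$-geodesic from $X$ to $R^{-1}\cdot Y$, where $x(t)$ is affine in $t$. Put
\begin{equation}\label{chi}
\chi(t)=e^{tA}\cdot c(t).
\end{equation}
Subdivide $[0,1]$ at the times when two coordinates of $x(t)$ that are not identically equal meet. There are at most $p(p-1)/2$ such times. On each closed subinterval a single permutation $\pi$ orders $x(t)$, so the frame $W$ in the definition of $\Phi_f$ is constant. There $\chi$ is the image under $F$ of the geodesic
\[
t\mapsto\big(e^{tA}W,(x_{\pi(1)}(t),\dots,x_{\pi(p)}(t))\big)
\]
of $M$, whose speed is $(k|A|^2+|x(1)-x(0)|^2)^{1/2}=\tilde\rho(X,Y)$. Summing over subintervals gives
\begin{equation}\label{speed}
\rho(\chi(s),\chi(t))\le|s-t|\,\tilde\rho(X,Y)\qquad(s,t\in[0,1]).
\end{equation}
So $\rho=\tilde\rho$.

Finally, put $S=(RU)^TV$. By Lemma~\ref{lem:mono}, $\tau(R\cdot X,Y)$ is the minimum of $|a-w\cdot b|$ over those $w$ with $S\in\Omega_w$. As $R$ ranges over $SO(p)$ so does $S$, and $\dso(I,R)=\dso(S,U^TV)$. Interchanging the two minima gives \eqref{formB}.
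\end{proof}

\begin{cor}\label{cor:top}
We have $\rho(X,Y)\ge|\lambda(X)-\lambda(Y)|$ and $\rho(I,Y)=\|\log Y\|$. The metric $\rho$ induces the usual topology, and its closed balls are compact.
\end{cor}

\begin{proof}
The first two statements follow from \eqref{formB}, the rearrangement inequality, and the fact that $\delta_w=0$ for the reversal. Thus $\rho$-bounded sets are relatively compact in the usual topology. Usual convergence implies $\rho$-convergence, because $F$ does not increase distances. These two facts give the last statement.
\end{proof}

\begin{remark}[Relation to Cheeger deformation]
Formula \eqref{formA} is the metric version of Cheeger's construction \cite{Cheeger}, which shrinks a Riemannian metric along the orbits of a compact group. Here it is applied to a building. As $k$ increases from $0$ to $\infty$, $\rho(X,Y)$ increases from $|\lambda(X)-\lambda(Y)|$ to $\tau(X,Y)$.
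\end{remark}

\begin{defn}
We call $A\in\so$ \emph{optimal} for $(X,Y)$ if $k|A|^2+\tau(e^A\cdot X,Y)^2=\rho(X,Y)^2$. We call $w$ \emph{active} for $(U,a)$ and $(V,b)$ if it attains the minimum in \eqref{formB}.
\end{defn}

An optimal $A$ always exists, and it satisfies $|A|=\dso(I,e^A)$.

\begin{lemma}\label{lem:opt}
Let $X=F(U,a)$ and $Y=F(V,b)$ be ordered eigen-decompositions.
\begin{itemize}
\item[(i)] If $A$ is optimal, then $w(e^AU,V)$ is active.
\item[(ii)] If $w$ is active, there is an optimal $A$ with $(e^AU)^TV\in\Omega_w$ and $\tau(e^A\cdot X,Y)=|a-w\cdot b|$.
\item[(iii)] If $A$ is optimal and $w=w(e^AU,V)$, then for all $B\in\so$ and $a'\in\C$,
\[
\rho\big(F(U,a'),e^B\cdot Y\big)^2\le k|A+B|^2+|a'-w\cdot b|^2,
\]
with equality when $B=0$ and $a'=a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $w=w(e^AU,V)$ we have $\delta_w(U^TV)\le|A|$ and $|a-w\cdot b|=\tau(e^A\cdot X,Y)$.

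(ii) Let $S$ be a point of $\Omega_w$ nearest to $U^TV$, and let $A$ be a shortest solution of $(e^AU)^TV=S$. Then $|A|=\delta_w(U^TV)$, and Lemma~\ref{lem:mono} gives $\tau(e^A\cdot X,Y)\le|a-w\cdot b|$. Equality holds by \eqref{formA}.

(iii) The curve $t\mapsto e^{tB}e^{tA}$ has constant speed $|A+B|$, so $\dso(I,e^Be^A)\le|A+B|$. Also $w(e^Be^AU,e^BV)=w$. Now use $R=e^Be^A$ in \eqref{formA}.
\end{proof}

\subsection{Classification of geodesics}

A \emph{geodesic} from $X$ to $Y$ is a curve $\chi:[0,1]\to\Sp$ with these endpoints such that $\rho(\chi(s),\chi(t))=|s-t|\,\rho(X,Y)$.

\begin{thm}\label{thm:geod}
The geodesics from $X$ to $Y$ are exactly the curves $\chi(t)=e^{tA}\cdot c(t)$, where $A$ is optimal for $(X,Y)$ and $c$ is the $\tau$-geodesic from $X$ to $e^{-A}\cdot Y$. Each consists of at most $p(p-1)/2+1$ smooth scaling-rotation curves, which have the same angular velocity and meet at matrices with repeated eigenvalues.
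\end{thm}

\begin{proof}
These curves are geodesics by \eqref{speed} and the triangle inequality. Their piecewise structure was found after \eqref{chi}.

Conversely, let $\chi$ be a geodesic, of length $\ell=\rho(X,Y)$. For $n$ a power of $2$, put $t_i=i/n$, and let $R_i$ attain the minimum in \eqref{formA} for the pair $(\chi(t_{i-1}),\chi(t_i))$. Put $S_0=I$, $S_i=R_i\cdots R_1$ and $Z_i=S_i^{-1}\cdot\chi(t_i)$.

Give $SO(p)\times\Sp$ the metric $(k\dso^2+\tau^2)^{1/2}$. Consecutive points $(S_i,Z_i)$ are at distance $\ell/n$. The first and last points are at distance at least $\ell$, by \eqref{formA}. Hence equality holds in Minkowski's inequality and in both triangle inequalities. This means that the $S_i$ are equally spaced along a minimal geodesic of $SO(p)$, say $S_i=e^{t_iA_n}$, and that
\[
\tau(Z_i,Z_j)=|t_i-t_j|\,(\ell^2-k|A_n|^2)^{1/2}.
\]
Let $A$ be a limit point of the $A_n$, and put $c(t)=e^{-tA}\cdot\chi(t)$. This curve is continuous in the usual topology. Lower semicontinuity of $\tau$ gives
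\[
\tau(c(s),c(t))\le|s-t|\,(\ell^2-k|A|^2)^{1/2},
\]
first for dyadic $s,t$ and then for all $s,t$. Therefore
\[
\ell^2\le k|A|^2+\tau(X,e^{-A}\cdot Y)^2\le\ell^2 .
\]
So $A$ is optimal and $c$ is a $\tau$-geodesic.
\end{proof}

\begin{remark}[No swelling]
Along a geodesic, the log-eigenvalues are the coordinates of $(1-t)a+t\,w\cdot b$ for some $w$. Hence $\log\det$ is affine, and every symmetric convex function of the log-eigenvalues is convex.
\end{remark}

\begin{remark}[The bound on corners is attained]
Take flags in general position. Take $a,b\in\operatorname{int}\C$ so small that $|a-w_0\cdot b|^2<k\delta_w(U^TV)^2$ for all $w$ other than the reversal $w_0$. Then only $A=0$ is optimal, so \eqref{cgeod} is the only geodesic. Every two coordinates cross, generically at distinct times. A crossing of $x_i$ and $x_j$ produces a corner unless $f_i$ and $f_j$ become orthogonal after projection off the $f_l$ with $x_l>x_i$, and for generic $f$ they do not. Thus there are $p(p-1)/2$ corners on an open set of pairs. On this set MSSR curves are not geodesics, and $\rho<\dsr$.
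\end{remark}

\subsection{Uniqueness of geodesics}

The next proof differentiates a minimum with respect to the data, as McCann \cite{McCann} did in optimal transport.

\begin{thm}\label{thm:ae}
Fix any $X\in\Sp$. For almost every $Y$ there is exactly one optimal $A$, and hence exactly one geodesic from $X$ to $Y$.
\end{thm}

\begin{proof}
The function $g(V,b)=\rho(X,F(V,b))^2$ is locally Lipschitz on $SO(p)\times\operatorname{int}\C$, so it is differentiable almost everywhere. Let $(V,b)$ be a point of differentiability and let $A$ be optimal. By Lemma~\ref{lem:opt}(iii),
\[
g(e^BV,b)-g(V,b)\le 2k\ip{A}{B}+k|B|^2 .
\]
So the derivative of $g$ in the direction $B$ is $2k\ip{A}{B}$, and this determines $A$.
\end{proof}

\section{Distances and geodesics in $\mathrm{Sym}^+(2)$ and $\mathrm{Sym}^+(3)$}\label{sec:low}

\subsection{The case $p=2$}\label{sec:p2}

Let $\varphi\in[0,\pi/2]$ be the angle between the first eigendirections of $X$ and $Y$. Then \eqref{formB} reads
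\[
\rho(X,Y)^2=\min\big\{|a-b|^2+k\varphi^2,\ (a_1-b_2)^2+(a_2-b_1)^2\big\}.
\]
The second term corresponds to a geodesic through a scalar matrix, with no rotation. In the formula for $\dsr$ in \cite{GJS17}, that term carries the extra cost $k(\pi/2-\varphi)^2$.

If $a=b$ and $k\varphi^2=2(a_1-a_2)^2>0$, there are two geodesics. Such pairs occur arbitrarily near $I$, so the space has no upper curvature bound.

\subsection{The case $p=3$}

Let $u_i$ and $v_i$ be the columns of $U$ and $V$, and let $Q=U^TV$.

\begin{cor}
For all $X,Y\in\mathrm{Sym}^+(3)$, $\rho(X,Y)^2$ is the smallest of the six numbers $|a-w\cdot b|^2+k\delta_w^2$ given by Table~\ref{tab:p3}.
\end{cor}

\begin{table}[ht]
\centering
\caption{The six candidates for $p=3$. The matrix $\Delta$ ranges over the four diagonal elements of $SO(3)$.}\label{tab:p3}
\begin{tabular}{lll}
$w\cdot b$ & $\delta_w$ & Condition on the rotation $R$\\ \hline
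$(b_1,b_2,b_3)$ & $\min_\Delta\arccos\frac12(\tr(Q\Delta)-1)$ & $RU=V\Delta$ for some $\Delta$\\
$(b_1,b_3,b_2)$ & $\arccos|Q_{11}|$ & $Ru_1=\pm v_1$\\
$(b_2,b_1,b_3)$ & $\arccos|Q_{33}|$ & $Ru_3=\pm v_3$\\
$(b_2,b_3,b_1)$ & $\arcsin|Q_{13}|$ & $Ru_1\perp v_3$\\
$(b_3,b_1,b_2)$ & $\arcsin|Q_{31}|$ & $Ru_3\perp v_1$\\
$(b_3,b_2,b_1)$ & $0$ & none
\end{tabular}
\end{table}

\begin{proof}
The numbers $r_{ij}(w)$ with $i,j\le2$ show that $(RU)^TV\in\Omega_w$ is equivalent to the condition in the last column. In $SO(3)$, $\dso(I,R)$ is the rotation angle of $R$. The least angle of a rotation taking a unit vector into a closed subset of the sphere is its spherical distance to that subset. This gives the middle column.
\end{proof}

By Lemma~\ref{lem:opt} and Theorem~\ref{thm:geod}, the following algorithm produces all geodesics, on all strata.
\begin{itemize}
\item[] \emph{Step 1.} Find the rows of Table~\ref{tab:p3} with the smallest value.
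\item[] \emph{Step 2.} For each such row, take each shortest $A$ for which $R=e^A$ satisfies the stated condition.
\item[] \emph{Step 3.} By Gaussian elimination, find $w'=w(U,e^{-A}V)$ and an adapted basis $f$.
\item[] \emph{Step 4.} Output $\chi(t)=e^{tA}\cdot\Phi_f((1-t)a+t\,w'\cdot b)$.
\end{itemize}

For larger $p$, \eqref{formB} has $p!$ terms, and we do not claim that it can be evaluated efficiently.

\section{Fr\'echet means and eigenvalue multiplicities}\label{sec:means}

\subsection{Existence and uniqueness of means}

Let $\Pone$ be the set of Borel probability measures on $\Sp$ under which $\|\log Y\|$ is integrable. We give it the Wasserstein metric $W_1$ associated with the distance $\|\log X-\log Y\|$. Convergence in $W_1$ is equivalent to weak convergence together with uniform integrability of $\|\log Y\|$ \cite[Theorem 6.9]{Villani}.

\begin{defn}
A \emph{mean} of $P\in\Pone$ is a minimizer of
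\[
\Psi_P(X)=\int\big\{\rho(X,Y)^2-\rho(I,Y)^2\big\}\,dP(Y).
\]
A \emph{sample mean} of $Y_1,\dots,Y_n$ is a mean of their empirical measure.
\end{defn}

The subtracted term serves only to avoid assuming second moments. The triangle inequality gives
\begin{align}
|\rho(X,Y)^2-\rho(X_0,Y)^2|&\le\rho(X,X_0)\big(\|\log X\|+\|\log X_0\|+2\|\log Y\|\big),\label{lip}\\
\Psi_P(X)-\Psi_P(X_0)&\ge\rho(X,X_0)\Big(\rho(X,X_0)-2\int\rho(X_0,Y)\,dP(Y)\Big).\nonumber
\end{align}
By Corollary~\ref{cor:top}, means therefore exist, and every mean $X$ satisfies
\begin{equation}\label{loc}
\rho(X,X_0)\le2\int\rho(X_0,Y)\,dP(Y)\qquad\text{for all }X_0 .
\end{equation}
If $P_\nu\to P$ in $\Pone$, then $\Psi_{P_\nu}\to\Psi_P$ locally uniformly, by \eqref{lip}. Hence any sequence of means of the $P_\nu$ is relatively compact, and its limit points are means of $P$.

For Riemannian manifolds, almost sure uniqueness of sample means is due to Arnaudon and Miclo \cite{AM}. In our space geodesics branch, and we need the convexity of $\tau$ as well.

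\begin{thm}\label{thm:unique}
For every $n$, almost every $(Y_1,\dots,Y_n)$ has exactly one sample mean.
\end{thm}

\begin{proof}
Let $X$ be a sample mean and let $A_i$ be optimal for $(X,Y_i)$. For every $Z$,
\[
\sum_i\{k|A_i|^2+\tau(Z,e^{-A_i}\cdot Y_i)^2\}\ge\sum_i\rho(Z,Y_i)^2,
\]
with equality at $Z=X$. Therefore
\begin{equation}\label{taumean}
X\ \text{ minimizes }\ \sum_i\tau(\,\cdot\,,e^{-A_i}\cdot Y_i)^2 .
\end{equation}
By Proposition~\ref{prop:tits}, the $A_i$ thus determine $X$.

The function $G(Y_1,\dots,Y_n)=\min_Z\sum_i\rho(Z,Y_i)^2$ lifts to a locally Lipschitz function on $(SO(p)\times\operatorname{int}\C)^n$. By Lemma~\ref{lem:opt}(iii), replacing each $Y_i$ by $e^{B_i}\cdot Y_i$ increases $G$ by at most $\sum_i(2k\ip{A_i}{B_i}+k|B_i|^2)$. So wherever the lift is differentiable, which is almost everywhere, its derivative determines all the $A_i$.
\end{proof}

\subsection{Geodesics leaving a lower stratum}

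Suppose we split a repeated eigenvalue of $X$ along directions chosen in advance. The following lemma implies that this moves $X$ away from almost every $Y$, to first order. It is the source of stickiness.

\begin{lemma}\label{lem:rev}
Fix an ordered eigen-decomposition $X=F(U,a)$. For almost every $Y=F(V,b)$, exactly one permutation $w$ is active, and $w\cdot b$ is strictly increasing on each block of $\J(X)$.
\end{lemma}

\begin{proof}
Let $N$ be the set of $Y$ that have a repeated eigenvalue or more than one optimal $A$. It is null by Theorem~\ref{thm:ae}, and it is invariant under rotations fixing $X$. For $Y\notin N$ let $A$ be optimal, and put $V'=e^{-A}V$ and $w=w(U,V')$. This $w$ is active, by Lemma~\ref{lem:opt}(i).

Fix $i$ with $a_i=a_{i+1}$. Let $N_i$ be the set of $Y$ with distinct eigenvalues for which some optimal $A$ gives $w^{-1}(i)<w^{-1}(i+1)$. Optimality is a closed condition on $(A,Y)$, and each relative position is a locally closed condition. So $N_i$ is $\sigma$-compact, hence Borel. We show that it is null.

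For $Y\notin N$, consider the images of the subspaces $E_j(V')\cap E_{i+1}(U)$ in the plane $E_{i+1}(U)/E_{i-1}(U)$. Exactly one line $l(Y)$ occurs among them. In an adapted basis, $l(Y)$ is spanned by $f_i$ if $w^{-1}(i)<w^{-1}(i+1)$, and by $f_{i+1}$ otherwise. Thus $Y\in N_i$ if and only if $l(Y)=E_i(U)/E_{i-1}(U)$.

Let $K_\theta$ be the rotation through $\theta$ in the plane of the $i$th and $(i+1)$st columns of $U$. It fixes $X$ and preserves $E_{i\pm1}(U)$. The unique optimal element for $(X,K_\theta\cdot Y)$ is $K_\theta AK_\theta^{-1}$. So replacing $Y$ by $K_\theta\cdot Y$ replaces $V'$ by $K_\theta V'$, and $l(K_\theta\cdot Y)=K_\theta\,l(Y)$. Hence $K_\theta\cdot Y\in N_i$ for only two values of $\theta\in[0,2\pi)$. Lebesgue measure is invariant under each $K_\theta$, so Fubini's theorem shows that $N_i$ is null.

For $Y$ outside $N$ and all the $N_i$, the vector $w\cdot b$ is strictly increasing on each block. Let $w'$ be any active permutation. By Lemma~\ref{lem:opt}(ii) and the uniqueness of $A$, we have $U^TV'\in\Omega_{w'}$ and $\ip{a}{w'\cdot b}=\ip{a}{w\cdot b}$. For small $\epsilon>0$ the vector $a-\epsilon\,w\cdot b$ lies in $\C$. Applying Lemma~\ref{lem:mono} to it gives $\ip{w\cdot b}{w'\cdot b}\ge|b|^2$. Hence $w'\cdot b=w\cdot b$, and $w'=w$.
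\end{proof}

\subsection{Stability of the pattern}

Given a pattern $\J$, let $\Pi:\R^p\to\R^p$ replace each entry by the average over its block. A \emph{splitting direction} is a unit vector $u$ that is nonincreasing on each block and satisfies $\Pi u=0$. On a block $J$ we then have $|J|\sum_iu_ix_i=\sum_{i<j}(u_i-u_j)(x_i-x_j)$. Therefore
\begin{equation}\label{cheb}
\ip{u}{x}<0\quad\text{if $x$ is strictly increasing on each block.}
\end{equation}

\begin{lemma}\label{lem:first}
Let $X_\nu$ be a mean of $P_\nu\in\Pone$. Suppose that $X_\nu\to\mu$ and that $\J(X_\nu)\ne\J(\mu)$ for all $\nu$. Along a subsequence there are ordered eigen-decompositions $(U_\nu,a_\nu)\to(U,a)$ of $X_\nu$ and $\mu$, and splitting directions $u_\nu\to u$ for $\J(\mu)$, such that
\begin{equation}\label{first}
\int\ip{u_\nu}{w_\nu(Y)\cdot\lambda(Y)}\,dP_\nu(Y)>0 .
\end{equation}
Here $w_\nu(Y)$ is any measurable choice of an active permutation for $(U_\nu,a_\nu)$ and an ordered eigen-decomposition of $Y$.
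\end{lemma}

\begin{proof}
Pass to a subsequence with $(U_\nu,a_\nu)\to(U,a)$. For large $\nu$, every strict inequality between entries of $a$ also holds for $a_\nu$. Since the patterns differ, $h_\nu=a_\nu-\Pi a_\nu\ne0$. Put $u_\nu=h_\nu/|h_\nu|$ and pass to a further subsequence along which it converges.

We have $\Pi a_\nu\in\C$. Using $w_\nu(Y)$ as a competitor in \eqref{formB} gives
\[
\rho(F(U_\nu,\Pi a_\nu),Y)^2\le\rho(X_\nu,Y)^2-|h_\nu|^2+2\ip{h_\nu}{w_\nu(Y)\cdot\lambda(Y)}.
\]
Since $X_\nu$ is a mean, the integral in \eqref{first} is at least $|h_\nu|/2$.
\end{proof}

\begin{thm}\label{thm:stable}
Let $P\in\Pone$ be absolutely continuous. Let $P_\nu\to P$ be arbitrary measures in $\Pone$, with means $X_\nu\to\mu$. Then $\J(X_\nu)=\J(\mu)$ for all large $\nu$.

Consequently there is $\eta>0$ such that, whenever $W_1(P,P')<\eta$, every mean of $P'$ has the pattern of some mean of $P$.
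\end{thm}

\begin{proof}
If the first assertion fails, apply Lemma~\ref{lem:first} to a subsequence. By Skorokhod's theorem there are random matrices $Y_\nu$ and $Y$, with laws $P_\nu$ and $P$, such that $Y_\nu\to Y$ almost surely.

Almost surely, $Y$ satisfies Lemma~\ref{lem:rev} for $(U,a)$. Let $w$ be its active permutation, which is unaffected by changing the signs of the eigenvectors of $Y$. Each term in \eqref{formB} is continuous in $(U,a,V,b)$, and $w$ is the only minimizer in the limit. So $w_\nu(Y_\nu)=w$ for large $\nu$. By \eqref{cheb},
\[
\ip{u_\nu}{w_\nu(Y_\nu)\cdot\lambda(Y_\nu)}\ \longrightarrow\ \ip{u}{w\cdot\lambda(Y)}<0\quad\text{almost surely}.
\]
The left side is bounded in absolute value by $\|\log Y_\nu\|$, which is uniformly integrable. Its expectation therefore has a negative limit, contradicting \eqref{first}.

The second assertion follows from the first, because means of measures tending to $P$ have subsequences converging to means of $P$.
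\end{proof}

The theorem is deterministic. It applies equally to empirical measures of ergodic sequences, to weighted samples, and to slightly contaminated ones. We give its consequences for independent samples.

\subsection{Exact recovery and a central limit theorem}

Let $\mu=F(U,a)$ be ordered, with pattern $\J$. Let $T$ be the space of pairs $\theta=(B,v)\in\so\times\R^p$ such that $U^TBU$ has zero diagonal blocks and $\Pi v=v$. We use the inner product $k\ip{B}{B'}+\ip{v}{v'}$. The map
\[
\theta\mapsto X_\theta=F(e^BU,a+v)
\]
is a chart of $\Str_\J$ near $\mu$. For almost every $Y=F(V,b)$ there are a unique optimal $A$ and a unique active $w$ for $(\mu,Y)$. Let $\xi(Y)$ be the orthogonal projection of $(A,\,w\cdot b-a)$ onto $T$.

\begin{thm}\label{thm:sample}
Let $P\in\Pone$ be absolutely continuous, with a unique mean $\mu$. Let $Y_1,Y_2,\dots$ be independent with law $P$, and let $\hat\mu_n$ be the almost surely unique sample mean of the first $n$.
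\begin{itemize}
\item[(i)] Almost surely, $\hat\mu_n\to\mu$ and $\J(\hat\mu_n)=\J(\mu)$ for all large $n$.
\item[(ii)] If $\E\,e^{s\|\log Y_1\|}<\infty$ for some $s>0$, there are $c,C>0$ with
\[
\Pr\{\J(\hat\mu_n)\ne\J(\mu)\}\le Ce^{-cn}.
\]
\item[(iii)] Suppose that $\E\|\log Y_1\|^2<\infty$ and that $\Psi_P(X_\theta)=\Psi_P(\mu)+\frac12\ip{H\theta}{\theta}+o(|\theta|^2)$ with $H$ positive-definite on $T$. Then almost surely $\hat\mu_n=X_{\theta_n}$ for large $n$, with $\theta_n\to0$, and
\[
\sqrt n\,\theta_n\ \Longrightarrow\ N\big(0,\ 4H^{-1}\operatorname{Cov}(\xi(Y_1))H^{-1}\big).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) The empirical measures $\hat P_n$ converge to $P$ in $W_1$ almost surely. Apply Theorem~\ref{thm:stable}.

(ii) Take $\eta$ from Theorem~\ref{thm:stable}. Choose a Borel map $q:\Sp\to\Sp$ with finite range such that $D(Y)=\|\log Y-\log q(Y)\|$ has expectation less than $\eta/4$. Then
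\[
W_1(\hat P_n,P)\le\frac1n\sum_iD(Y_i)+W_1(q_*\hat P_n,q_*P)+\frac\eta4 .
\]
Since $D$ has an exponential moment, the first term is below $\eta/2$ outside an event of exponentially small probability. The second term is at most a constant times the total deviation of finitely many relative frequencies. By Hoeffding's inequality it is below $\eta/4$ outside another such event.

(iii) By (i), $\theta_n$ is eventually defined, tends to $0$, and minimizes $n^{-1}\sum_im_\theta(Y_i)$ near $0$, where $m_\theta(Y)=\rho(X_\theta,Y)^2$. We use the theorem on M-estimators in \cite[Theorem 5.23]{vdV}. Besides consistency and the assumed expansion, it requires two things: $m_\theta(Y)$ must be Lipschitz near $0$ with a square-integrable constant, and differentiable at $0$ for $P$-almost every $Y$. It then gives asymptotic normality with covariance $H^{-1}\operatorname{Cov}(\nabla m_0)H^{-1}$.

The Lipschitz condition follows from \eqref{lip}. For differentiability, fix $Y$ with unique $A$ and $w$, and let $A_\theta$ be optimal for $(X_\theta,Y)$. By lower semicontinuity of $\tau$ and continuity of $\rho$, every limit point of $A_\theta$ as $\theta\to0$ is optimal for $(\mu,Y)$. Hence $A_\theta\to A$. Also $w$ remains the only active permutation for $(e^BU,a+v)$ when $\theta$ is small. Apply Lemma~\ref{lem:opt}(iii) once at $\mu$ and once at $X_\theta$, using the invariance of $\rho$:
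\[
-2k\ip{A_\theta}{B}-k|B|^2\ \le\ m_\theta(Y)-m_0(Y)-2\ip{v}{a-w\cdot b}-|v|^2\ \le\ -2k\ip{A}{B}+k|B|^2 .
\]
So $m_\theta(Y)$ is differentiable at $0$, with gradient $-2\xi(Y)$.
\end{proof}

The moment condition in (ii) holds for Wishart and log-normal distributions. Corollary~\ref{cor:open} shows that the hypotheses of (iii) can be met on every stratum.

\begin{remark}[The hypotheses]
Absolute continuity cannot be dropped. For $p=2$ and small $\epsilon$, let $P$ give equal mass to $\diag(e^{\epsilon},e^{-\epsilon})$ and its inverse. The only geodesic between them has midpoint $I$, which is the mean. The sample mean is scalar only when the two counts are equal.

The constants in (ii) depend on $P$ and $k$. Also, the theorem concerns the pattern of the Fr\'echet mean. The next section relates that pattern to the pattern of an underlying signal.
\end{remark}

\section{Recovering the pattern of a matrix from noisy observations}\label{sec:noise}

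Fix $\mu\in\Sp$, and put $L=\log\mu$, $a=\lambda(\mu)$ and $\J=\J(\mu)$. We consider observations $\exp(L+\sigma Z)$, where $Z$ is a random symmetric matrix and $\sigma>0$ is small.

\subsection{Perturbation of a repeated eigenvalue}

For a symmetric matrix $z$ and a block $J$, let $z_J$ be the compression of $z$ to the corresponding eigenspace of $\mu$. Let $\zeta(z)\in\R^p$ list, on each block $J$, the eigenvalues of $z_J$ in nonincreasing order.

If every $z_J$ has distinct eigenvalues, its ordered eigenvectors define a flag in that eigenspace. An ordered eigen-decomposition $(U,a)$ of $\mu$ defines another. Let $w(U,z)$ be the permutation that preserves each block and records there the position of the flag of $z_J$ relative to the flag of $U$.

\begin{lemma}\label{lem:pert}
\begin{itemize}
\item[(i)] There is a constant $C$ with $\rho(\mu,\exp(L+z))\le C\|z\|$ for all symmetric $z$.
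\item[(ii)] Let $\sigma_\nu\downarrow0$ and $z_\nu\to z$, where every $z_J$ has distinct eigenvalues. Let $\exp(L+\sigma_\nu z_\nu)=F(V_\nu,b_\nu)$ be ordered. Then $(b_\nu-a)/\sigma_\nu\to\zeta(z)$.
\item[(iii)] Suppose in addition that ordered pairs $(U_\nu,a_\nu)$ converge to an eigen-decomposition $(U,a)$ of $\mu$, that $u_\nu\to u$ are splitting directions for $\J$, and that $w_\nu$ is active for $(U_\nu,a_\nu)$ and $(V_\nu,b_\nu)$. Then
\[
\limsup_\nu\ \sigma_\nu^{-1}\ip{u_\nu}{w_\nu\cdot b_\nu}\le\ip{u}{w(U,z)\cdot\zeta(z)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mu=F(U,a)$ and $\exp(L+z)=F(V,b)$ be ordered, and put $Q=U^TV$. The Hoffman--Wielandt inequality gives $|b-a|\le\|z\|$. The eigenvalue equation gives
\begin{equation}\label{entry}
(b_j-a_i)\,Q_{ij}=(U^TzUQ)_{ij}.
\end{equation}
For small $z$, the entries of $Q$ outside the diagonal blocks are thus $O(\|z\|)$. So $Q$ is within $O(\|z\|)$ of a block-diagonal rotation $K$. Since $\mu=F(UK,a)$, the bound follows. For $z$ bounded away from $0$ it follows because $SO(p)$ has finite diameter.

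(ii) Any subsequence has a further subsequence along which $V_\nu\to V$ and $(b_\nu-a)/\sigma_\nu\to\zeta$. The matrix $U^TV$ is block-diagonal. Apply \eqref{entry} to $\sigma_\nu z_\nu$ with $i,j$ in one block $J$, divide by $\sigma_\nu$, and pass to the limit. This shows that the columns of $V$ in block $J$ are eigenvectors of $z_J$, with the nonincreasing eigenvalues $\zeta_j$. Hence $\zeta=\zeta(z)$ and $w(U,V)=w(U,z)$.

(iii) Along such a subsequence we may also assume that $w_\nu=w$ is constant. The distance between $F(U_\nu,a_\nu)$ and $F(V_\nu,b_\nu)$ tends to $0$, so \eqref{formB} gives $w\cdot a=a$ and $U^TV\in\Omega_w$. Since $\ip{u_\nu}{a}=0$,
\[
\sigma_\nu^{-1}\ip{u_\nu}{w\cdot b_\nu}=\sigma_\nu^{-1}\ip{u_\nu}{w\cdot(b_\nu-a)}\to\ip{u}{w\cdot\zeta}.
\]
Apply Lemma~\ref{lem:mono} to $a+\epsilon u$ and $a+\epsilon\zeta$, which lie in $\C$ for small $\epsilon>0$. Both $w$ and $w(U,V)$ fix $a$, so only the terms in $\epsilon^2$ differ. Hence $\ip{u}{w\cdot\zeta}\le\ip{u}{w(U,V)\cdot\zeta}$.
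\end{proof}

\subsection{Population means}

\begin{thm}\label{thm:noise}
Let $Z$ be an absolutely continuous random symmetric matrix with $\E\|Z\|<\infty$. Let $\sigma_\nu\downarrow0$, and suppose that the laws of $Z_\nu$ converge in $W_1$ to the law of $Z$. Let $X_\nu$ be any mean of $Y_\nu=\exp(L+\sigma_\nu Z_\nu)$. Then $\rho(X_\nu,\mu)=O(\sigma_\nu)$, and $\J(X_\nu)=\J(\mu)$ for all large $\nu$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{loc} and Lemma~\ref{lem:pert}(i). If the second fails, apply Lemma~\ref{lem:first}. We may assume that $Z_\nu\to Z$ almost surely. Put $b_\nu=\lambda(Y_\nu)$ and $w_\nu=w_\nu(Y_\nu)$. Then
\[
|\ip{u_\nu}{w_\nu\cdot b_\nu}|\le|w_\nu\cdot b_\nu-a|\le\rho(X_\nu,Y_\nu)+\rho(X_\nu,\mu)\le C'\sigma_\nu(1+\|Z_\nu\|).
\]
So the variables $\sigma_\nu^{-1}\ip{u_\nu}{w_\nu\cdot b_\nu}$ are uniformly integrable. By \eqref{first}, Lemma~\ref{lem:pert}(iii) and Fatou's lemma,
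\[
\E\ip{u}{w(U,Z)\cdot\zeta(Z)}\ge0 .
\]
But $U$ is not random. So almost surely each $Z_J$ has distinct eigenvalues, and its flag is in general position relative to that of $U$. Then $w(U,Z)$ reverses each block, and the integrand is negative by \eqref{cheb}. This is a contradiction.
\end{proof}

Taking $Z_\nu=Z$ shows that the mean has the pattern of $\mu$ for all sufficiently small $\sigma$. The laws of the $Z_\nu$ may also be empirical measures, so the sample size may tend to infinity at any rate as the noise level tends to zero.

\begin{cor}\label{cor:open}
\begin{itemize}
\item[(i)] If $Z$ is bounded and absolutely continuous, then for small $\sigma$ the law of $\exp(L+\sigma Z)$ has a unique mean, with pattern $\J(\mu)$, and satisfies all the hypotheses of Theorem~\ref{thm:sample}.
\item[(ii)] Let $\mathcal O_\J$ be the interior of the set of $P\in\Pone$ all of whose means have pattern $\J$. The $2^{p-1}$ sets $\mathcal O_\J$ are nonempty, and their union is dense in $\Pone$.
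\end{itemize}
\end{cor}

\begin{proof}
(i) By Theorem~\ref{thm:noise}, all means lie in $\Str_\J$ near $\mu$. Let $G$ be the group of block-diagonal rotations. If $X=F(U',a')\in\Str_\J$ and $Y=F(V,b)$ are near $\mu$, every active $w$ fixes $a$. For such $w$ we have $|a'-w\cdot b|=|a'-b|$ and $\Omega_w\subset G$. Moreover $\Omega_w=G$ when $w$ reverses each block. Hence
\[
\rho(X,Y)^2=|a'-b|^2+k\,\dso(U'^TV,G)^2 .
\]
The last distance is the Riemannian distance from $U'G$ to $VG$ in $SO(p)/G$. Near $\mu$ in $\Str_\J$, the Fr\'echet function is therefore a strictly convex quadratic in $a'$ plus a multiple of the Fr\'echet function of a measure supported in a small ball of $SO(p)/G$. On a small convex ball the latter is smooth with positive-definite Hessian \cite{Karcher}. The claims follow.

(ii) The sets are nonempty by (i) and Theorem~\ref{thm:stable}. Absolutely continuous measures are dense in $\Pone$. Let $P$ be one, with a mean $X$. For $0<\epsilon<1$, the mixture $P^\epsilon$ of $P$ with mass $\epsilon$ at $X$ has $X$ as its only mean. Suppose that $P^\epsilon\notin\mathcal O_{\J(X)}$ for arbitrarily small $\epsilon$. Choosing measures sufficiently close to these $P^\epsilon$, we obtain $P_\nu\to P$ with means $X_\nu\to X$ and $\J(X_\nu)\ne\J(X)$. This contradicts Theorem~\ref{thm:stable}.
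\end{proof}

\subsection{Fixed sample size and Horn's inequalities}

Let $n\ge3$. Call nonincreasing vectors $\zeta^1,\dots,\zeta^n\in\R^m$ \emph{balanced} if there are real symmetric matrices with these spectra whose sum is a scalar matrix. The condition is closed. It is unchanged by a common positive rescaling, and by adding a constant to any one spectrum. By the work of Klyachko and of Knutson and Tao \cite{Kly,KT}, it is equivalent to Horn's system of linear inequalities; see \cite{Fulton}, which also treats the real case. For $m=2$ it says that no eigenvalue gap exceeds the sum of the others.

Given flags $G^1,\dots,G^n$ in $\R^m$, define the slope of a nonzero subspace $W$ by
\[
\slope(W)=\frac1{\dim W}\sum_{i=1}^n\sum_{j=1}^m(\zeta^i_j-\zeta^i_{j+1})\dim(W\cap G^i_j),\qquad\zeta^i_{m+1}=0 .
\]
The flags are \emph{semistable} for these weights if $\slope(W)\le\slope(\R^m)$ for all $W$. They are \emph{stable} if the inequality is strict for all $W\ne\R^m$. If $w_i$ is the position of $G^i$ relative to a flag $(E_l)$, and $u\in\R^m$ has zero sum, then \eqref{parts} gives
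\begin{equation}\label{slope}
\sum_i\ip{u}{w_i\cdot\zeta^i}=\sum_{l<m}l\,(u_l-u_{l+1})\big(\slope(E_l)-\slope(\R^m)\big).
\end{equation}

\begin{prop}[{\cite{Kly,KLM}}]\label{prop:kly}
If the weights are not balanced, no $n$-tuple of flags is semistable. If they are balanced, almost every $n$-tuple is semistable.
\end{prop}

The first statement is Klyachko's theorem, in the real form proved by Kapovich, Leeb and Millson. They show that the side lengths of closed polygons in the space of traceless symmetric matrices, measured by spectra, are exactly the weights of semistable configurations \cite[Section 1]{KLM}.

We recall the argument for the second statement. Take symmetric matrices with the given spectra and scalar sum, and let $G^i$ be their complexified eigenflags. For a complex subspace $W$, the orthogonal projections satisfy $\tr(P_WP_{G^i_j})\ge\dim(W\cap G^i_j)$, with equality for $j=m$. Summing shows that these flags are semistable over the complex numbers. Since Grassmannians are complete, the tuples of complex flags that are not semistable form a Zariski-closed set, which is therefore proper. Real flags are Zariski dense, so the real tuples in this set are null.

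\begin{thm}\label{thm:horn}
Let $n\ge3$, and let $Z_1,\dots,Z_n$ be independent absolutely continuous random symmetric matrices. Almost surely there is $\sigma_0>0$ such that for $0<\sigma<\sigma_0$, and for every sample mean $X$ of the matrices $Y_i=\exp(L+\sigma Z_i)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\J(X)=\J(\mu)$;
\item[(b)] for every block $J$, the spectra of $(Z_1)_J,\dots,(Z_n)_J$ are balanced.
\end{itemize}
\end{thm}

\begin{proof}
Almost surely all the compressions have distinct eigenvalues. Given their spectra, their flags have an absolutely continuous law. So on each block with balanced spectra the flags are almost surely semistable. They are in fact almost surely stable: a proper subspace with the slope of the whole space would force one of finitely many nontrivial linear equations on the spectra. Fix an outcome with these properties. By \eqref{loc} and Lemma~\ref{lem:pert}(i), the sample means tend to $\mu$ as $\sigma\to0$.

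Suppose that (b) holds and that (a) fails along a sequence $\sigma_\nu\downarrow0$. Lemma~\ref{lem:first} and Lemma~\ref{lem:pert}(iii) give an ordered eigen-decomposition $(U,a)$ of $\mu$ and a splitting direction $u$ with
\[
\sum_i\ip{u}{w(U,Z_i)\cdot\zeta(Z_i)}\ge0 .
\]
Applying \eqref{slope} on each block, we see that this contradicts stability.

Now suppose that (b) fails on a block $J$, that $\sigma$ is small, and that $X=F(U,a')$ is a sample mean with pattern $\J$. Write $Y_i=F(V_i,b_i)$. By Lemma~\ref{lem:pert}(ii), the restrictions of $b_1,\dots,b_n$ to $J$ are not balanced.

Let $A_i$ be optimal for $(X,Y_i)$, and put $V_i'=e^{-A_i}V_i$. The permutation $w(U,V_i')$ is active, and $X$ and $Y_i$ are near $\mu$, so it preserves each block. Hence $U^TV_i'$ is block-diagonal. Each $V_i'$ thus defines a flag in the eigenspace of $X$ belonging to $J$. By Proposition~\ref{prop:kly}, some subspace $W$ of that eigenspace has larger slope than the whole, for these flags and the weights $b_i|_J$.

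Choose an ordered eigen-decomposition $(U',a')$ of $X$ whose flag in this eigenspace contains $W$. Let $u$ be the splitting direction that is supported on $J$ and drops only after position $\dim W$ of $J$. With $w_i=w(U',V_i')$, equation \eqref{slope} gives $\sum_i\ip{u}{w_i\cdot b_i}>0$. For small $\epsilon>0$ we have $a'+\epsilon u\in\C$, and
\[
\sum_i\tau\big(F(U',a'+\epsilon u),e^{-A_i}\cdot Y_i\big)^2=\sum_i\tau(X,e^{-A_i}\cdot Y_i)^2-2\epsilon\sum_i\ip{u}{w_i\cdot b_i}+n\epsilon^2 .
\]
For small $\epsilon$ this contradicts \eqref{taumean}. So (a) fails.
\end{proof}

\begin{example}[A prolate diffusion tensor]
Let $p=3$, let $\mu$ be prolate, and let the $Z_i$ be drawn from the Gaussian orthogonal ensemble. The eigenvalue gaps $g_i$ of their compressions to the double eigenspace are independent. After rescaling, each has density $xe^{-x^2/2}$ on $(0,\infty)$. By Theorem~\ref{thm:horn}, as $\sigma\to0$ the probability that the sample mean is not exactly prolate tends to
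\[
n\Pr\{g_1>g_2+\dots+g_n\}=n\,\E\,e^{-(g_2+\dots+g_n)^2/2}.
\]
The density of $g_2+\dots+g_n$ is at most $s^{2n-3}/(2n-3)!$. The limit is therefore at most
\[
\frac{n}{1\cdot3\cdot5\cdots(2n-3)},
\]
which is less than $0.007$ for $n=6$. The log-Euclidean mean of the same observations is almost surely tri-axial, for every $n$ and every $\sigma$.
\end{example}

\end{document}
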